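\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sphere}{\mathcal{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Short Proof of the Limit Theorem for the\\ Integrated Spectral Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Drees' theorem on the uniform asymptotic normality of
the estimated integrated spectral measure of independent, regularly varying
random vectors whose distribution changes over time. Given the local thresholds
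and the indices of their exceedances, the estimator is a weighted sum of a fixed
number of independent indicators, to which a textbook central limit theorem
applies. No comparison with an estimator based on deterministic thresholds is
needed, and the rate conditions can be relaxed.
\end{abstract}

\section{Introduction}

If the extremes of a sequence of observations change their behavior over time,
tail parameters have to be estimated locally, and each local estimate rests on
very few data. Integrating the local estimates over time gives a faster rate of
convergence and hence better tests for a trend. This program was carried out by
de Haan and Zhou \cite{dHZ} for the extreme value index and by Drees \cite{D} for
the spectral measure of regularly varying vectors. Tail copulas have since been
treated by Einmahl and Zhou \cite{EZ} and by Hu and Hou \cite{HH}, in
heteroscedastic models that do not require local thresholds.

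The main result of \cite{D}, Theorem 2.3, is a functional central limit theorem
for the integrated estimator. Its difficulty lies in the growing number of random
thresholds, one for each block of observations. The proof in \cite{D}, which is
the only one we know of, first replaces them by deterministic quantiles. The
resulting pseudo-estimator is a sum of ratios, which are linearized by means of a
uniform Bernstein inequality. It must then be shown that the replacement errors
cancel across blocks. This takes moment expansions involving leave-one-out and
leave-two-out order statistics, further symmetrization arguments and the
Hoffmann-J{\o}rgensen inequality (Lemmas 7.3--7.5 and Proposition 7.6 of
\cite{D}).

Here we keep the random thresholds and condition on them, together with the
\emph{indices} of the observations that exceed them. The selected angles are then
independent, there are exactly $k_n$ of them in each block, and their laws are the
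exceedance distributions about which the assumptions of \cite{D} are made. So
there is no ratio to linearize and no replacement error to bound. The choice of
the conditioning variables matters. As the observations are not identically
distributed, the thresholds alone would only give a mixture of product measures.
Conditioning on all radii would lead to the laws of the angles given the exact
radius, for which no rate of convergence is assumed.

Conditioning on an order statistic is a classical device for iid samples; see
Reiss \cite[Section 1.8]{Reiss} and, for vectors ordered by a real function,
Kaufmann and Reiss \cite{KR}. Bobbia, Dombry and Varron \cite{BDV} use it to
derive limit theorems in univariate extreme value statistics, and Bobbia and Stoev
\cite[Section 4.2]{BS} use a related decoupling for regularly varying vectors.
Lemma \ref{lem:cond} below is the version for non-identical distributions. Our
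contribution is the observation that it makes the replacement argument
unnecessary. Two further ingredients are shared with \cite{D}: an exponential
bound that localizes the thresholds, and the central limit theorem
\cite[Theorem 2.11.1]{vdVW}, which is applied there to the pseudo-estimator with
the semi-metric that we use, too. No result of \cite{D} enters our proof.

Section \ref{sec:est} recalls the estimator and states the theorem. Section
\ref{sec:rem} comments on the assumptions and is not needed for the proof, which
is given in Section \ref{sec:proofs}.

\subsection*{Notation}
We write $P^Z$ for the law of $Z$, $|E|$ for the cardinality of a finite set $E$
and $A\triangle B$ for a symmetric difference. Weak convergence of processes takes
place in the space $\ell^\infty$ of bounded functions on the index set, in the
sense of \cite{vdVW}. Results of \cite{D} are numbered as in the arXiv version.

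\section{The estimator of the integrated spectral measure}\label{sec:est}

Let $X_t$, $t\in[0,1]$, be independent random vectors in $\R^d$ with radii
$R_t:=\|X_t\|$ and angles $\Theta_t:=X_t/\|X_t\|$ in the unit sphere $\sphere$ of
some norm. Each $X_t$ is regularly varying with spectral measure $S_t$. In
particular, the exceedance distributions
\[
  Q_{t,u}(A):=P(\Theta_t\in A\mid R_t>u)
\]
are defined for all $u$ and converge weakly to $S_t$ as $u\to\infty$. The cdf's of
the radii are supposed to be continuous on a common interval $(u_0,\infty)$. Fix a
family $\cA$ of Borel subsets of $\sphere$ with $\sphere\in\cA$, and let
$\cA^*:=\{A\triangle B,\,A\cap B\mid A,B\in\cA\}\supset\cA$. From the sample
$X_{i/n}$, $1\le i\le n$, one wants to estimate
\[
  IS_t(A):=\int_0^t S_r(A)\,dr,\qquad t\in[0,1],\ A\in\cA.
\]

Choose $h_n\to0$ and integers $k_n\to\infty$ with $k_n=o(nh_n)$. Put
$I_{n,t}:=\{1\le i\le n\mid t-h_n<i/n\le t+h_n\}$, and denote the $(k_n+1)$th
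largest of the radii $R_{i/n}$, $i\in I_{n,t}$, by $\hat u_{n,t}$. The local
estimator is
\[
  \hat S_{n,t}(A):=\frac1{k_n}\sum_{i\in I_{n,t}}
  \one\{R_{i/n}>\hat u_{n,t},\ \Theta_{i/n}\in A\}.
\]
Time is divided into blocks $T_j:=(r_j-h_n,r_j+h_n]$ with centers
$r_j:=(2j-1)h_n$. The first $J_n:=\lfloor1/(2h_n)\rfloor$ of them are contained in
$[0,1]$. With $m_n(r):=\min(r_j,1)$ for $r\in T_j$, the estimator of \cite{D} is
\[
  \widehat{IS}_{n,t}(A):=\int_0^t\hat S_{n,m_n(r)}(A)\,dr .
\]

\subsection{Conditions}

Let $\nu_{n,t}:=\sum_{i\in I_{n,t}}P^{R_{i/n}}$ and
$u_{n,t}:=\inf\{u>0\mid\nu_{n,t}(u,\infty)\le k_n\}$. The following conditions are
those of \cite{D}. They involve some $\eps\in(0,1)$ and null sequences
$q_n,q_n^*,q_n'$. The first three hold uniformly for $r,t\in[0,1]$ with
$|r-t|\le h_n$, $s\in[1-\eps,1+\eps]$ and $A\in\cA^*$.

\begin{description}
\item[(US)] $Q_{r,u_{n,t}}(A)-Q_{t,u_{n,t}}(A)=O(q_n)$.
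\item[(US$^*$)] $Q_{r,su_{n,t}}(A)-Q_{r,u_{n,t}}(A)=O(q_n^*)$.
\item[(B)] $Q_{t,u_{n,t}}(A)-S_t(A)=O(q_n')$.
\item[(IS)] For each $A\in\cA^*$, $S_r(A)$ is continuous in $r$, and
\[
  \sup_{A\in\cA^*}\int_0^1|S_{m_n(r)}(A)-S_r(A)|\,dr=o\big((h_n/k_n)^{1/2}\big).
\]
\item[(A$^*$)] $\cA$ is a VC class of index $V$, it is totally bounded for
$\rho_I(A,B):=IS_1(A\triangle B)$, and separability holds as in (ii) below.
\item[(L)] $\displaystyle\eta:=\liminf_{n\to\infty}\ \inf_{t\in[0,1],\,s=1\pm\eps}
  \big|\nu_{n,t}(su_{n,t},\infty)/k_n-1\big|>0$.
\item[(R)] $k_nh_n\to0$, \ $\log^3h_n=o(k_n)$, \
  $\max(q_n,q_n^*)\,k_n\log(k_n/h_n)\to0$, \ and
  $\max(q_n,q_n^*,q_n')=o\big((h_n/k_n)^{1/2}\big)$.
\end{description}

\noindent
In place of (R) we need only
\begin{description}
\item[(R$'$)] $\log h_n=o(k_n)$ \ and \
  $\max(q_n,q_n^*,q_n',1-2h_nJ_n)=o\big((h_n/k_n)^{1/2}\big)$.
\end{description}
This follows from (R), because $1-2h_nJ_n<2h_n=2(k_nh_n)^{1/2}(h_n/k_n)^{1/2}$.

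Two conventions of \cite{D} have to be spelled out. Section \ref{sec:rem} shows
that the theorem is false if either is dropped.
\begin{enumerate}
\item[(i)] \emph{High thresholds.} In \cite{D} it is taken for granted that
$u_{n,t}\to\infty$ (Section 2.1), and this is used for all $t$ simultaneously
(Section 7.1). We need only that eventually $(1-\eps)u_{n,t}>u_0$ for all $t$.
\item[(ii)] \emph{Separability.} The separability clause of \cite{D} is worded for
the processes $A\mapsto\one\{R_{i/n}>u_{n,r},\Theta_{i/n}\in A\}$, but it also has
to cover the suprema taken there of sums with random thresholds. We therefore read
it as separability of the estimator: there is a countable $\cA_0\subset\cA$ such
that, with probability tending to 1, each $A\in\cA$ is a $\rho_I$-limit of sets in
$\cA_0$ that have the same estimates $\hat S_{n,r_j}$, $j\le J_n$, as $A$. This is
automatic if each $\one_A$ is a pointwise limit of indicators from a countable
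subfamily, as for the sets $[\mathbf 0,\mathbf x]\cap\sphere$.
\end{enumerate}

\subsection{Asymptotic behavior of $\widehat{IS}_{n,\cdot}$}

Let $c_r(A,B):=S_r(A\cap B)-S_r(A)S_r(B)$. The next result contains Theorem 2.3 of
\cite{D}.

\begin{theorem}\label{thm:main}
Suppose that (US), (US$^*$), (B), (IS), (A$^*$), (L) and (R$'$) hold. Then
\[
  \widehat{IZ}_{n,t}(A):=\Big(\frac{k_n}{h_n}\Big)^{1/2}
  \big(\widehat{IS}_{n,t}(A)-IS_t(A)\big)
\]
converges weakly in $\ell^\infty([0,1]\times\cA)$ to a tight centered Gaussian
process $IZ$ with
\[
  \Cov\big(IZ_s(A),IZ_t(B)\big)=2\int_0^{\min(s,t)}c_r(A,B)\,dr .
\]
\end{theorem}

\section{Remarks on the assumptions}\label{sec:rem}

\subsection*{Rates}
Compared with (R), the third requirement has disappeared and $\log^3h_n$ has
become $\log h_n$. The requirement $k_nh_n\to0$ serves only to discard an
incomplete last block, and it is not needed if $1/(2h_n)$ is an integer. This is
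of interest when testing whether $S_t$ is constant, because under that hypothesis
(IS) puts no restriction on $k_n$ either.

\subsection*{High thresholds}
Let $\cA=\{\sphere\}$, and let the angles be iid and independent of the radii. For
$t=l/m$ in lowest terms, let $P\{R_t>u\}=e^{-m}/u$ for $u\ge1$, with the remaining
mass at 1. The expected number of observed radii above 1 is at most
$\sum_m me^{-m}<\infty$. So eventually $u_{n,t}=1$ for all $t$, and all conditions
hold for suitable $h_n,k_n$, apart from convention (i). However,
$\widehat{IS}_{n,1}(\sphere)\to0$ in probability, whereas $IS_1(\sphere)=1$.

\subsection*{Separability}
Separability at the deterministic thresholds alone is not sufficient. To see this
we adapt the well-known example of Durst and Dudley \cite{DD}. Under the continuum
hypothesis, the open lower half of the unit circle is the union of a chain of
countable sets. Let $\cA$ consist of this chain and the circle. Take
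$h_n=n^{-1/2}$, $k_n=\lfloor n^{1/4}\rfloor$ and standard Pareto radii. Let $b_t$
be the infimum of all $u_{n,r}$ such that $t=i/n$ with $i\in I_{n,r}$, and $b_t:=0$
if there is none. Given $R_t$, let $\Theta_t$ be uniform on the upper half circle
if $R_t>b_t$, and on the lower half otherwise.

All sets in $\cA^*$ are countable or co-countable, so (US), (US$^*$), (B) and (IS)
hold without error, and (L) and (R) hold as well. The indicators
$\one\{R_{i/n}>u_{n,r},\Theta_{i/n}\in A\}$ vanish on the whole chain and are thus
separable. For prime $n$, though, $b_{i/n}=u_{n,r_j}+O(1/k_n)$ for $i\in I_{n,r_j}$
and $1<j<J_n-1$. In each of these blocks, the mean number of selected angles in the
lower half is therefore of order $k_n^{1/2}$. One member of the chain contains all
these angles, and so $\sup_A\widehat{IZ}_{n,1}(A)$ grows like $h_n^{-1/2}$.

\section{Proofs}\label{sec:proofs}

Lemma \ref{lem:cond} identifies the conditional law of the selected angles, and
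Lemma \ref{lem:loc} shows that the thresholds fall into the range covered by
(US$^*$). Proposition \ref{prop:clt} is the limit theorem under the conditional
law. The theorem follows by integration.

We write $h,k,J$ for $h_n,k_n,J_n$, and $I_j,u_j,\hat u_j$ for
$I_{n,r_j},u_{n,r_j},\hat u_{n,r_j}$. The index $j$ always runs from 1 to $J$, and
$n$ is large. We shall condition on
\[
  \Gamma_n:=(\hat u_j,\hat E_j)_{j\le J},\qquad
  \hat E_j:=\{i\in I_j\mid R_{i/n}>\hat u_j\}.
\]
Let $\cG_n$ be the set of all $\gamma=(v_j,E_j)_{j\le J}$ such that
$|v_j/u_j-1|\le\eps$, $E_j\subset I_j$ and $|E_j|=k$ for every $j$.

\subsection{The conditioning argument}

\begin{lemma}\label{lem:cond}
For $\gamma=(v_j,E_j)_{j\le J}\in\cG_n$, a version of the conditional law of
$(\Theta_{i/n})_{i\in E_1\cup\dots\cup E_J}$ given $\Gamma_n=\gamma$ is
\[
  P_\gamma:=\bigotimes_{j\le J}\ \bigotimes_{i\in E_j}Q_{i/n,v_j}.
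\]
\end{lemma}

\begin{proof}
The blocks are independent, so we may consider a single $j$. Fix $E\subset I_j$
with $|E|=k$, and put $M:=\max_{i\in I_j\setminus E}R_{i/n}$. Then $\hat E_j=E$ if
and only if $R_{i/n}>M$ for all $i\in E$, and in this case $\hat u_j=M$. Since $M$
and the $X_{i/n}$, $i\in E$, are independent, for Borel sets $C$ and $A_i$ we get
\[
  P\{\hat E_j=E,\ \hat u_j\in C,\ \Theta_{i/n}\in A_i\text{ for all }i\in E\}
  =\int_C\ \prod_{i\in E}Q_{i/n,v}(A_i)\ \prod_{i\in E}P\{R_{i/n}>v\}\ P^M(dv).
\]
The choice $A_i=\sphere$ shows that $\prod_{i\in E}P\{R_{i/n}>v\}\,P^M(dv)$ equals
$P\{\hat E_j=E,\hat u_j\in dv\}$. Hence the first product is the conditional law.
\end{proof}

\begin{lemma}\label{lem:loc}
If (L) holds and $\log h=o(k)$, then $P\{\Gamma_n\in\cG_n\}\to1$.
\end{lemma}

\begin{proof}
Let $N_j^\pm$ be the number of $i\in I_j$ with $R_{i/n}>(1\pm\eps)u_j$. If
$N_j^+<k<N_j^-$, then $(1-\eps)u_j<\hat u_j\le(1+\eps)u_j$. In that case also
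$|\hat E_j|=k$ almost surely, by convention (i) and because there are no ties
above $u_0$.

Fix $0<\eta'<\min(\eta,1)$ and put $\theta_\pm:=1\mp\eta'$. The definition of $u_j$
gives $EN_j^+\le k\le EN_j^-$. So by (L), eventually $EN_j^+\le\theta_+k$ and
$EN_j^-\ge\theta_-k$ for all $j$. For both signs, the sum $N=N_j^\pm$ of
independent indicators and $\theta=\theta_\pm$ thus satisfy
\[
  E\theta^{-N}\le\exp\big((\theta^{-1}-1)EN\big)\le e^{(1-\theta)k}.
\]
By Markov's inequality, $P\{N_j^+\ge k\}$ and $P\{N_j^-\le k\}$ are bounded by the
corresponding values of $(\theta e^{1-\theta})^k$. As $\theta e^{1-\theta}<1$ for
$\theta\ne1$, there is a $c>0$ with
$P\{\Gamma_n\notin\cG_n\}\le2Je^{-ck}\le h^{-1}e^{-ck}\to0$.
\end{proof}

\subsection{Proof of the limit theorem}

We use three general facts from \cite{vdVW}. In them, $(\cF,\rho)$ is a totally
bounded semi-metric space. Processes $W_n$ on $\cF$ are called asymptotically
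equicontinuous if $\sup_{\rho(x,y)<\delta_n}|W_n(x)-W_n(y)|\to0$ in outer
probability for every sequence $\delta_n\downarrow0$.

\begin{description}
\item[(F1)] (Theorems 1.5.4 and 1.5.7.) Asymptotically equicontinuous bounded
processes whose finite-dimensional distributions converge weakly have a tight weak
limit in $\ell^\infty(\cF)$.
\item[(F2)] (Theorem 2.6.4.) For a VC class of index $V$ there is a constant $K$
with the following property. For every probability measure $Q$ and $z\in(0,1)$, the
class can be split into at most $Kz^{-(V-1)}$ parts, within each of which
$Q(A\triangle B)\le z$.
\item[(F3)] (A special case of Theorem 2.11.1.) Let $\cF$ be countable. For each
$n$, let $Y_{n,i}$ be finitely many independent processes on $\cF$, and put
$d_n^2(x,y):=\sum_i(Y_{n,i}(x)-Y_{n,i}(y))^2$. Assume that
\begin{enumerate}
\item[(a)] $\sup_{i,x}|Y_{n,i}(x)|$ is bounded by a deterministic null sequence;
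\item[(b)] $\sup_{\rho(x,y)<\delta_n}Ed_n^2(x,y)\to0$ whenever $\delta_n\downarrow0$;
\item[(c)] for some constants $K',p$ and all $z\in(0,1)$, $\cF$ can be covered by at
most $K'z^{-p}$ balls of $d_n$-radius $z$;
\item[(d)] the covariance function of $\sum_iY_{n,i}$ converges pointwise.
\end{enumerate}
Then $\sum_i(Y_{n,i}-EY_{n,i})$ is asymptotically equicontinuous and converges
weakly to a centered Gaussian process with the limiting covariance function.
\end{description}

Equip $[0,1]\times\cA$ with $\rho((s,A),(t,B)):=|s-t|+\rho_I(A,B)$. This space is
totally bounded by (A$^*$). Let $w_j(t)$ be the length of $T_j\cap[0,t]$, and
define
\[
  W_n(t,A):=(k/h)^{1/2}\Big(\sum_jw_j(t)\hat S_{n,r_j}(A)-IS_t(A)\Big).
\]
This is $\widehat{IZ}_{n,t}(A)$ without the estimate for the incomplete last block.
Since the local estimators take values in $[0,1]$, (R$'$) gives
\begin{equation}\label{eq:last}
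  \sup_{t,A}|\widehat{IZ}_{n,t}(A)-W_n(t,A)|\le(k/h)^{1/2}(1-2hJ)\to0.
\end{equation}
On the event $\{\Gamma_n=\gamma\}$, $\gamma\in\cG_n$, the process $W_n$ is a function
of the selected angles alone, so we may study it under $P_\gamma$.

\begin{proposition}\label{prop:clt}
Assume the conditions of Theorem \ref{thm:main}. Let $\cF\subset[0,1]\times\cA$ be
countable, and let $\gamma_n\in\cG_n$ be an arbitrary sequence. Under
$P_{\gamma_n}$, the processes $(W_n(x))_{x\in\cF}$ are asymptotically
equicontinuous, and their finite-dimensional distributions converge to those of
$IZ$.
\end{proposition}

\begin{proof}
Write $\gamma_n=(v_j,E_j)_{j\le J}$. All moments in this proof refer to
$P_{\gamma_n}$. For $i\in E_j$ put $Q_i:=Q_{i/n,v_j}$ and
\[
  Y_{n,i}(t,A):=(kh)^{-1/2}w_j(t)\one_A(\Theta_{i/n}).
\]
These processes are independent, and
$W_n(t,A)=\sum_iY_{n,i}(t,A)-(k/h)^{1/2}IS_t(A)$.

Apply (US$^*$), (US) and (B) in turn, with $r=i/n$, $t=r_j$ and $s=v_j/u_j$. In view
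of (R$'$), this yields
\begin{equation}\label{eq:Q}
  Q_i(A)=S_{r_j}(A)+o\big((h/k)^{1/2}\big)
\end{equation}
uniformly in $j$, $i\in E_j$ and $A\in\cA^*$. By (IS) and (R$'$),
\begin{equation}\label{eq:IS}
  \sum_jw_j(t)S_{r_j}(A)=IS_t(A)+o\big((h/k)^{1/2}\big)
\end{equation}
uniformly in $t\in[0,1]$ and $A\in\cA^*$. As $|E_j|=k$ and $\sum_jw_j(t)\le1$, these
two relations show that $EW_n\to0$ uniformly. It remains to check (a)--(d) of (F3).

Condition (a) holds because $0\le Y_{n,i}\le2(h/k)^{1/2}$.

Conditions (b) and (c) follow from one inequality. The quantity
$|w_j(s)\one_A-w_j(t)\one_B|$ is bounded both by $2h$ and by
$|w_j(s)-w_j(t)|+2h\one_{A\triangle B}$. Multiply the two bounds, sum over $i\in E_j$
and $j$, and use $2hJ\le1$ to obtain
\begin{equation}\label{eq:dn}
  d_n^2\big((s,A),(t,B)\big)\le2|s-t|+2\bar S_n(A\triangle B).
\end{equation}
Here $\bar S_n:=J^{-1}\sum_j\hat S_{n,r_j}$ is the empirical distribution of the $Jk$
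selected angles. By \eqref{eq:Q}, \eqref{eq:IS} and $2hJ\to1$, we have
$E\bar S_n(A\triangle B)=\rho_I(A,B)+o(1)$ uniformly. Hence $Ed_n^2\le2\rho+o(1)$
uniformly, which is (b). Next, split $[0,1]$ into intervals of length at most
$z^2/5$, and split $\cA$ according to (F2) with $Q=\bar S_n$ and $z^2/5$ in place of
$z$. There are at most $K'z^{-2V}$ product cells, with $K'$ nonrandom, and by
\eqref{eq:dn} each has $d_n$-diameter less than $z$. This proves (c).

For (d), let $s\le t$. Then $w_j(s)w_j(t)=2hw_j(s)$ unless $s\in T_j$, and that one
block contributes $O(h)$ to the sums below. So by \eqref{eq:Q} and the continuity
of $r\mapsto c_r(A,B)$,
\begin{align*}
  \Cov\big(W_n(s,A),W_n(t,B)\big)
  &=\frac1{kh}\sum_jw_j(s)w_j(t)\sum_{i\in E_j}\big(Q_i(A\cap B)-Q_i(A)Q_i(B)\big)\\
  &=2\sum_jw_j(s)c_{r_j}(A,B)+o(1)\ \to\ 2\int_0^sc_r(A,B)\,dr.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
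Let $\cF_0:=(\mathbb Q\cap[0,1])\times\cA_0$, with $\cA_0$ from convention (ii). Let
$\xi_n$ be one of the bounded random variables
\[
  f\big(W_n(x_1),\dots,W_n(x_m)\big)\qquad\text{or}\qquad
  \one\Big\{\sup_{x,y\in\cF_0,\ \rho(x,y)<\delta_n}|W_n(x)-W_n(y)|>a\Big\},
\]
where $f$ is bounded and continuous, $x_1,\dots,x_m\in[0,1]\times\cA$, $a>0$ and
$\delta_n\downarrow0$. Put $\ell:=Ef(IZ(x_1),\dots,IZ(x_m))$ in the first case and
$\ell:=0$ in the second. By Proposition \ref{prop:clt},
$\int\xi_n\,dP_{\gamma_n}\to\ell$ for every sequence $\gamma_n\in\cG_n$. Since the
sequence is arbitrary, the convergence is uniform over $\cG_n$. Lemmas
\ref{lem:cond} and \ref{lem:loc} now give
\[
  |E\xi_n-\ell|\le\sup_{\gamma\in\cG_n}\Big|\int\xi_n\,dP_\gamma-\ell\Big|
  +O\big(P\{\Gamma_n\notin\cG_n\}\big)\to0.
\]
Thus, unconditionally, the finite-dimensional distributions of $W_n$ converge to
those of $IZ$, and $W_n$ is asymptotically equicontinuous on $\cF_0$.

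Finally, $W_n$ is continuous in $t$, and $|IS_t(A)-IS_t(B)|\le\rho_I(A,B)$. By
convention (ii), with probability tending to 1, the supremum in the definition of
$\xi_n$ therefore does not change when $\cF_0$ is replaced by $[0,1]\times\cA$. The
assertion follows from (F1) and \eqref{eq:last}.
\end{proof}

\end{document}
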